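\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cf}{\tilde f}
\newcommand{\ch}{\tilde h}

\begin{document}

\begin{frontmatter}

\title{A short proof of the forbidden subnetwork theorem\\ for Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjugate of a Boolean network $f:\{0,1\}^n\to\{0,1\}^n$ is the map
$x\mapsto f(x)\oplus x$. Richard proved that this map is a bijection unless
$f$ has an even- or odd-self-dual subnetwork, and he deduced a
characterization of the networks in which every subnetwork has a unique fixed
point. We give a short proof of this theorem from the definitions alone. For a
smallest subnetwork whose conjugate is not a bijection, every edge of the
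hypercube has exactly two preimages. The numbers of preimages therefore
alternate between $0$ and $2$ along paths, and both the parity and the
self-duality of the subnetwork can be read off. Two theorems on unique sink
orientations, which provide the other proof known to us, come out as
consequences.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Boolean network with $n$ components is a map $f:\{0,1\}^n\to\{0,1\}^n$,
whose $i$th coordinate is the rule for updating component $i$. Freezing some
components leaves a network on the others, called a \emph{subnetwork} of $f$.
Such maps have served as models of gene regulation since Kauffman \cite{K69}
and Thomas \cite{T73}, and their fixed points are the steady states of these
models.

\medskip
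Several theorems guarantee that there is exactly one fixed point. Robert
\cite{R80} obtained this conclusion when the digraph of dependencies between
the components is acyclic, and Shih and Dong \cite{SD05} when the digraph of
the discrete Jacobian matrix is acyclic at each point. Both hypotheses pass to
subnetworks. Richard \cite{R11,R15} found the exact obstruction behind these
results: \emph{all the subnetworks of $f$ have a unique fixed point if and
only if none of them is even- or odd-self-dual}. This follows from his main
theorem: \emph{in the absence of such subnetworks, the map
$x\mapsto f(x)\oplus x$ is a bijection}.

\medskip
Richard's proof combines a local count of preimages, a global count, and an
isoperimetric lemma on the hypercube which has its own induction. A second
proof can be assembled from the work of Szab\'o and Welzl \cite{SW01} and of
Bosshard and G\"artner \cite{BG17} on orientations of the hypercube. It also
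ends with an extremal property of the hypercube. We show that the local count
is enough by itself, provided that it is made on \emph{every} edge. The only
fact about the hypercube that remains is that it is connected.

\medskip
Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:earlier}
recalls the related theorems. The new proof is in Section~\ref{sec:main},
where it is also compared with the earlier ones. In Section~\ref{sec:uso}, the
theorems of Szab\'o--Welzl and Bosshard--G\"artner are deduced from it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation on the hypercube}

We keep the notation of \cite{R15}. Let $\B=\{0,1\}$, let $V$ be a non-empty
finite set of \emph{components}, and let $\oplus$ be componentwise addition
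modulo two on $\B^V$. We write $0$ and $1$ for the two constant points, and
$e_i$ for the point whose only non-zero component is $i$. The restrictions of
$x\in\B^V$ to $I$, to $V\setminus I$ and to $V\setminus\{i\}$ are written
$x|_I$, $x_{-I}$ and $x_{-i}$.

\medskip
A point is \emph{even} or \emph{odd} according to its number of ones. The
\emph{edges} of the hypercube are the pairs $\{y,y\oplus e_i\}$. The two ends
of an edge have opposite parities, and any two points are joined by a path of
edges.

\subsection{Networks and subnetworks}

A \textbf{network} on $V$ is a map $f:\B^V\to\B^V$, and the letter $f$ always
stands for such a map. Its \textbf{conjugate} is the map $\cf$ given by
$\cf(x)=f(x)\oplus x$. The fixed points of $f$ are thus the preimages of $0$
under $\cf$.

\medskip
For $\emptyset\neq I\subseteq V$ and $z\in\B^{V\setminus I}$, the
\textbf{subnetwork} induced by $z$ is the network $h$ on $I$ such that
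$h(x|_I)=f(x)|_I$ whenever $x_{-I}=z$. Adding $x|_I$ to both sides gives
\begin{equation}\label{eq:sub}
\ch(x|_I)=\cf(x)|_I\qquad\text{whenever }x_{-I}=z.
\end{equation}
The choice $I=V$ gives $f$ itself, and the other subnetworks are called
\textbf{strict}. A subnetwork of a subnetwork of $f$ is a subnetwork of $f$.
When $|V|\geq 2$, we write $f^{i\alpha}$ for the subnetwork on
$V\setminus\{i\}$ obtained by freezing component $i$ at $\alpha\in\B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some related theorems}\label{sec:earlier}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The results of this section are recalled for comparison. None of them is used
in Section~\ref{sec:main}.

\medskip
Suppose that every one-component subnetwork of $f$ has a unique fixed point.
Then we obtain an orientation of the hypercube by directing the edge
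$\{x,x\oplus e_i\}$ away from $x$ when $\cf(x)_i=1$, and the sinks of a face
are the fixed points of the corresponding subnetwork. Hence the networks in
which every subnetwork has a unique fixed point are the \emph{unique sink
orientations} of \cite{SW01}. In the language of networks, Lemma~2.3 of that
paper reads as follows.

\begin{theorem}[Szab\'o and Welzl 2001]\label{thm:sw}
Every subnetwork of $f$ has a unique fixed point if and only if, for all
distinct $x,y\in\B^V$, some $i\in V$ satisfies $x_i\neq y_i$ and
$\cf(x)_i\neq\cf(y)_i$.
\end{theorem}

The minimal orientations without this property are the \emph{pseudo unique
sink orientations}, described in \cite[Corollary~6 and Lemma~8]{BG17}.

\begin{theorem}[Bosshard and G\"artner 2017]\label{thm:bg}
Let $|V|\geq 2$. Suppose that every strict subnetwork of $f$ has a unique
fixed point and that $f$ does not. Then $\cf(x\oplus 1)=\cf(x)$ for all $x$,
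and all the values of $\cf$ have the same parity.
\end{theorem}

\noindent
The proof in \cite{BG17} starts from Theorem~\ref{thm:sw} and from the
invariance of its condition under translations of $\cf$, which together give
the first conclusion. It then shows that the image of $\cf$ is an independent
set of the hypercube with at least $2^{|V|-1}$ points, and invokes the fact
that the two parity classes are the only such sets. Richard's theorem can be
recovered from this argument and Theorem~\ref{thm:sw}.

\medskip
Ruet \cite{Ru16} studied the same class of networks through
\emph{hereditarily bijective} maps, and he found independently of Richard the
equivalence of points 2 and 3 in Corollary~\ref{cor:char} below (see
\cite{R15}). In \cite{Ru15} he characterized these maps, and the even- and
odd-self-dual networks, by orthogonality between affine subspaces. We have not
had access to the full text of these two papers, so our comparison of proofs
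concerns \cite{R15} and \cite{BG17}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The forbidden subnetwork theorem}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A network $f$ is \textbf{self-dual} if $f(x\oplus 1)=f(x)\oplus 1$ for all
$x$, that is, if $\cf(x\oplus 1)=\cf(x)$ for all $x$. It is \textbf{even}
(resp.\ \textbf{odd}) if the image of $\cf$ is exactly the set of even
(resp.\ odd) points. A self-dual network which is even (resp.\ odd) is called
\textbf{even-self-dual} (resp.\ \textbf{odd-self-dual}).

\begin{theorem}[Richard \cite{R11,R15}]\label{thm:main}
If no subnetwork of $f$ is even- or odd-self-dual, then $\cf$ is a bijection.
\end{theorem}

The proof rests on one observation.

\begin{lemma}\label{lem:edge}
Suppose that every strict subnetwork of $f$ has a bijective conjugate. Then
$\cf$ sends exactly two points into each edge $\{y,y\oplus e_i\}$, and these
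two points differ in component $i$.
\end{lemma}

\begin{proof}
If $|V|=1$, the edge is the whole of $\B^V$ and the claim is clear. Otherwise,
note that $\cf(x)$ lies in the edge if and only if $\cf(x)_{-i}=y_{-i}$. For
$x_i=\alpha$, this means by \eqref{eq:sub} that the conjugate of $f^{i\alpha}$
sends $x_{-i}$ to $y_{-i}$. So there is exactly one such $x$ with $x_i=0$, and
exactly one with $x_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cf$ is not a bijection. Among the subnetworks of $f$ whose
conjugate is not a bijection, let $h$ have the fewest components. Then
Lemma~\ref{lem:edge} applies to $h$, and some point $z$ has no preimage
under~$\ch$.

\medskip
By the lemma, the numbers of preimages of the two ends of an edge add up
to~$2$. Along any path starting at $z$, these numbers are therefore
\[
0,\ 2,\ 0,\ 2,\ \dots
\]
So the points with the parity of $z$ have no preimage, and all the others have
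two. Thus $h$ is even or odd.

\medskip
Given $x$, let $x'$ be the other preimage of $y=\ch(x)$. For every component
$i$ of $h$, both $x$ and $x'$ are sent into $\{y,y\oplus e_i\}$, so
$x'_i\neq x_i$ by the lemma. Hence $x'=x\oplus 1$, and $h$ is self-dual.
\end{proof}

Richard's characterizations follow as in \cite{R15}.

\begin{corollary}\label{cor:char}
The following are equivalent.
\begin{enumerate}
\item No subnetwork of $f$ is even- or odd-self-dual.
\item Every subnetwork of $f$ has a bijective conjugate.
\item Every subnetwork of $f$ has a unique fixed point.
\end{enumerate}
\end{corollary}

\begin{proof}
Point 1 passes to subnetworks, so it implies point 2 by
Theorem~\ref{thm:main}. A bijective conjugate takes the value $0$ exactly once,
so point 2 implies point 3. Finally, the fixed points of a self-dual network
come in pairs $\{x,x\oplus 1\}$, so point 3 implies point 1.
\end{proof}

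\begin{remark}
The choice of a minimal subnetwork and the argument for self-duality are
Richard's. Two special cases of Lemma~\ref{lem:edge} are also known. The case
where $y$ has no preimage is the first step in the proof of
\cite[Lemma~2]{R15}. The case where $y=0$ has one preimage is the usual reason
why a unique sink orientation remains one when all the edges in one direction
are reversed \cite[Lemma~2.1]{SW01}.

The simplification comes from assuming nothing about $y$. Richard's count
passes from a point with no preimage to its neighbors, and stops there. He
then needs a global count, to show that the set $X$ of points with no preimage
is at least as large as its neighborhood. He also needs an isoperimetric lemma
\cite[Lemma~1]{R15}, to conclude that $X$ is a parity class.
Lemma~\ref{lem:edge} passes equally from a point with two preimages to its
neighbors, so the count propagates through the hypercube and both steps
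disappear. For the same reason we need neither Theorem~\ref{thm:sw} nor the
description of maximum independent sets used in \cite{BG17}.
\end{remark}

\begin{example}
Let $f(x_1,x_2,x_3)=(x_3,x_1,x_2)$. Its strict subnetworks have bijective
conjugates, and the preimages under $\cf$ are as follows.
\[
\begin{array}{c|cccc}
y & 000 & 110 & 011 & 101\\ \hline
\cf^{-1}(y) & \{000,111\} & \{100,011\} & \{010,101\} & \{001,110\}
\end{array}
\]
The odd points have no preimage. Along the path $111,110,100,000$ the numbers
of preimages are $0,2,0,2$, and $f$ is even-self-dual.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unique sink orientations}\label{sec:uso}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both theorems of Section~\ref{sec:earlier} can now be obtained from
Corollary~\ref{cor:char}.

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
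By \eqref{eq:sub}, some subnetwork of $f$ has a non-injective conjugate if and
only if there are $I\subseteq V$ and distinct $x,y\in\B^V$ with
$x_{-I}=y_{-I}$ and $\cf(x)|_I=\cf(y)|_I$. These equalities remain true when
$I$ is shrunk to the set of components in which $x$ and $y$ differ. So the
condition of the theorem is equivalent to point~2 of Corollary~\ref{cor:char},
and hence to point~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bg}]
By Corollary~\ref{cor:char}, $f$ has an even- or odd-self-dual subnetwork.
This subnetwork has an even number of fixed points, so it is not strict. Thus
$f$ itself is even- or odd-self-dual, which gives both conclusions.
\end{proof}

\end{document}
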